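\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\ul}{\underline}
\newcommand{\tsf}{\textsf}
\newcommand{\zcl}{\text{\normalfont Z-cl}}
\newcommand{\PC}{\mathsf{PC}}
\newcommand{\PPC}{\mathsf{PPC}}
\newcommand{\EPC}{\mathsf{EPC}}
\newcommand{\HC}{\mathsf{HC}}
\newcommand{\PHC}{\mathsf{PHC}}
\newcommand{\Prim}{\mathrm{Prim}}
\newcommand{\ket}[1]{|#1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Zariski Closures, Exact Covers, and Hyperplane Covers\\ of Weight-Determined Sets of Uniform Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
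We determine, point by point, the finite-degree Zariski closure of every weight-determined subset of a uniform grid. Earlier work determined only which whole layers lie in the closure. As a consequence we solve the exact polynomial covering problem left open by Venkitesh: an exact cover needs at most one degree more than a proper cover, and we say precisely when it does. In dimension at least four the answers are combinatorial, and the exact covering degree is computable in linear time. In dimensions two and three they also involve the zeros of Wigner's \(3j\) symbols, and this is unavoidable. We further show that the hyperplane covering numbers of these sets equal the polynomial covering degrees, up to an additive constant independent of the dimension.

Our main technical result concerns \(\mathrm{SU}(2)\). We classify the tensor products of four or more weight vectors that have no invariant component. For three factors this is the classical problem of nontrivial zeros of Clebsch--Gordan coefficients. From four factors on, only two explicit families occur.
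\end{abstract}

\tableofcontents

\section{Introduction and overview}

\paragraph*{Notations.} We write \([u,v]\) for \(\{u,u+1,\ldots,v\}\), also when \(u,v\) are half-integers, and \([n]\) for \([1,n]\). Polynomials have real coefficients.

Let
\[
G=[0,a_1]\times\cdots\times[0,a_n],\qquad a_i\in\mb Z,\ a_i\ge1,
\]
be a \tsf{uniform grid}. Put \(a=(a_1,\ldots,a_n)\) and \(N=\sum_ia_i\). The \tsf{weight} of \(x\in G\) is \(|x|=\sum_ix_i\), and the points of one weight form a \tsf{layer}. For \(E\subseteq[0,N]\), the set \(\ul E=\{x\in G:|x|\in E\}\) is called \tsf{weight-determined}. Throughout, we use
\[
p=\min\{N-\max_ia_i,\lfloor N/2\rfloor\},\qquad b(w)=\min\{w,N-w,p\},
\]
\[
T_j=[0,j-1]\cup[N-j+1,N],\qquad \varphi_E(j)=j+|E\cap[j,N-j]|.
\]

\subsection{Our covering problems}

Let \(E\subsetneq[0,N]\), and let \(P\) be a polynomial vanishing on \(\ul E\). It is a \tsf{nontrivial cover} if it is nonzero somewhere on \(G\), a \tsf{proper cover} if it is nonzero somewhere on each layer outside \(E\), and an \tsf{exact cover} if it is nonzero everywhere outside \(\ul E\). The least degrees of such covers are denoted by \(\PC_G(E)\), \(\PPC_G(E)\), and \(\EPC_G(E)\). The least numbers of hyperplanes whose equations multiply to a nontrivial cover and to a proper cover are denoted by \(\HC_G(E)\) and \(\PHC_G(E)\).

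With \(\tau=\max\{i\in[0,p]:T_i\subseteq E\}\), Venkitesh~\cite{Ven} proved that
\begin{equation}\label{eq:known}
\PC_G(E)=\min_{\substack{0\le i\le p\\E\cup T_i\ne[0,N]}}\varphi_E(i),
\qquad
\PPC_G(E)=\varphi_E(\tau)=|E|-\tau.
\end{equation}
That paper leaves exact covers and hyperplane covers of general uniform grids undetermined, and lists the former among the problems expected to need new ideas. We treat both.

\subsection{Characterizing Z-closure}

The \tsf{degree-\(d\) Zariski closure} \(\zcl_{G,d}(\ul E)\) consists of the points of \(G\) at which every polynomial of degree at most \(d\) that vanishes on \(\ul E\) also vanishes. Beyond the Boolean cube, it need not be weight-determined. The results of~\cite{Ven22,Ven} therefore concern its largest weight-determined subset, the \(\mathrm Z^*\)-closure. In our notation, \cite{Ven} shows that a layer \(w\notin E\) is not contained in \(\zcl_{G,d}(\ul E)\) exactly when \(\varphi_E(j)\le d\) for some \(j\in[0,b(w)]\).

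We show that the same test works for a single point \(x\), after a few indices \(j\) are discarded. For \(0\le j\le\min\{a_1,a_2\}\), put
\[
\rho_j(x_1,x_2)=\sum_{t=0}^j(-1)^t(a_1-t)!\,(a_2-j+t)!\binom{x_1}{t}\binom{x_2}{j-t}.
\]
Let \(x\in G\) and \(j\in[0,b(|x|)]\). For \(n\ge3\), we say that \(j\) is \tsf{blocked at} \(x\) if at least one of the following holds.
\begin{enumerate}[(B1)]
\item \(j=1\), and \(x=\theta a\) for some \(\theta\).
\item \(j\) is odd, and \(x=a/2\).
\item For some \(l\in[n]\) and some \(\theta\), we have \(j=N-a_l-1\), \(x_i=\theta a_i\) for all \(i\ne l\), and \(x_l+1=(1-\theta)(a_l+2)\).
\item \(n=3\), \(j=N/2\), and \(\rho_{N/2-a_3}(x_1,x_2)=0\).
\end{enumerate}
For \(n=2\), we call \(j\) blocked at \(x\) if \(\rho_j(x_1,x_2)=0\). For \(n=1\), nothing is blocked.

\begin{theorem}[Z-closures of weight-determined sets]\label{thm:closure}
Let \(G\) be a uniform grid, \(d\ge0\), \(E\subseteq[0,N]\), and \(x\in G\setminus\ul E\). Then \(x\notin\zcl_{G,d}(\ul E)\) if and only if \(\varphi_E(j)\le d\) for some \(j\in[0,b(|x|)]\) that is not blocked at \(x\).
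\end{theorem}

For example, if \(G=[0,m]^n\) and \(n\ge4\), then the Z-closure and the \(\mathrm Z^*\)-closure can differ only at points of the main diagonal. The theorem gives the exact covering degree.

\begin{theorem}[Exact polynomial covers]\label{thm:exact}
For every uniform grid \(G\) and every \(E\subsetneq[0,N]\),
\[
\PPC_G(E)\le\EPC_G(E)\le\PPC_G(E)+1.
\]
The upper value occurs if and only if there is a point \(x\notin\ul E\) such that \(\tau\) is blocked at \(x\), and \(\varphi_E(j)>\varphi_E(\tau)\) for every \(j\in[\tau+1,b(|x|)]\) not blocked at \(x\). For \(n\ge4\), this can be decided with \(O(n+N)\) arithmetic operations.
\end{theorem}

For hyperplanes, put \(A=\max_ia_i\) and \(\kappa=2A^2+\sum_{u}u^2\), where \(u\) runs over the distinct values among \(a_1,\ldots,a_n\). Thus \(\kappa\le3A^3\) in every dimension, and \(\kappa=3m^2\) for \([0,m]^n\).

\begin{theorem}[Hyperplane covers]\label{thm:hyperplane}
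For every uniform grid \(G\) and every \(E\subsetneq[0,N]\),
\[
0\le\HC_G(E)-\PC_G(E)\le\lceil\kappa/2\rceil,
\qquad
0\le\PHC_G(E)-\PPC_G(E)\le\lceil\kappa/2\rceil.
\]
The first difference is zero if the minimum in~\eqref{eq:known} is attained at some \(i\le(N-\kappa)/2\), and the second is zero if \(\tau\le(N-\kappa)/2\). If \(G=[0,2]^n\) with \(n\ge3\), both are zero for every \(E\).
\end{theorem}

Some error term depending on \(A\) is necessary; see Section~\ref{sec:remarks}.

\subsection{Coupling of spins as the method}

For \(s\in\frac12\mb Z_{\ge0}\), let \(V_s\) be the irreducible representation of \(\mathrm{SU}(2)\) of \tsf{spin} \(s\), with orthonormal weight basis \(\ket{s,m}\), \(m\in[-s,s]\). A \tsf{product vector} is a vector
\[
v=\ket{s_1,m_1}\otimes\cdots\otimes\ket{s_r,m_r},\qquad s_i>0.
\]
Put \(S=\sum_is_i\). We call \(v\) \tsf{null} if it is orthogonal to all invariant vectors. It is trivially null unless
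\begin{equation}\label{eq:admissible}
\sum_im_i=0\qquad\text{and}\qquad 2\max_is_i\le S.
\end{equation}
Note that the first condition makes \(S\) an integer.

For \(r=3\), the invariant component of \(v\) is measured by a Wigner \(3j\) symbol, or equivalently by a Clebsch--Gordan coefficient. These have infinitely many ``nontrivial zeros'', which have been studied for decades without a complete classification~\cite{BL,RVRR}. Our main technical result says that this phenomenon is confined to three factors.

\begin{theorem}[Null product vectors]\label{thm:null}
Let \(r\ge4\), and let \(v\) be a product vector satisfying~\eqref{eq:admissible}. Then \(v\) is null if and only if at least one of the following holds.
\begin{enumerate}[{\normalfont(N1)}]
\item All \(m_i\) are zero, and \(S\) is odd.
\item For some \(l\), we have \(2s_l=S-1\), and the ratios \(m_i/s_i\) with \(i\ne l\) are all equal.
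\end{enumerate}
\end{theorem}

\subsection{How the closure characterization is proved}

The functions on \(G\) form the representation \(V_{a_1/2}\otimes\cdots\otimes V_{a_n/2}\), and the indicator of a point is a multiple of a product vector. We show that the index \(j\) can separate \(x\) from \(\ul E\) only if this vector has a component of spin \(N/2-j\). A dimension count cannot detect this, which is why the Hilbert function formula of~\cite{Ven} does not suffice.

We make no attempt to locate the zeros of individual Clebsch--Gordan coefficients. If a product of four vectors is null, then the spins occurring in its first two factors and in its last two factors form disjoint sets. A three-term recurrence forces these sets to alternate, and alternation forces the middle coefficient of the recurrence to vanish repeatedly. This is restrictive enough to determine \(v\). Longer products reduce to four factors by induction.

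\subsection{Related work}

\paragraph*{Covering and closure.} The subject begins with the theorem of Alon and F\"uredi~\cite{AF}. Finite-degree closure was defined by Nie and Wang~\cite{NW}, and exact hyperplane covers by Aaronson, Groenland, Grzesik, Johnston, and Kielak~\cite{AGGJK}. On the Boolean cube, the closure of a weight-determined set is again weight-determined. There the Hilbert functions are due to Bernasconi and Egidi~\cite{BE}, the equality of hyperplane and polynomial covering numbers to Venkitesh~\cite{Ven22}, and versions with multiplicities to Ghosh, Kayal, Nandi, and Venkitesh~\cite{GKNV}. For general grids, \cite{Ven} is the closest earlier work. Our hyperplane construction uses the graph polynomial of a clique, familiar from~\cite{AT}.

\paragraph*{Representation theory.} The action of \(\mathfrak{sl}_2\) on a product of chains goes back to Proctor~\cite{Pro}. The spaces \(\mc H_j\) below consist of multivariate Hahn polynomials in the sense of Karlin and McGregor~\cite{KM}, so Theorem~\ref{thm:null} also classifies the common zeros of these polynomials on the grid. The recurrence in Section~\ref{sec:pairs} is classical; see Schulten and Gordon~\cite{SG}. We have not found Theorem~\ref{thm:null} in the literature.

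\paragraph*{Organization of the paper.} Section~\ref{sec:prelims} reduces closure to a question about spins. Section~\ref{sec:pairs} treats two factors, and Section~\ref{sec:general} proves Theorem~\ref{thm:null}. Section~\ref{sec:closure} deduces Theorem~\ref{thm:closure}. Section~\ref{sec:covering} solves the covering problems, and Section~\ref{sec:remarks} discusses the limits of the results.

\section{Preliminaries and the closure-to-spin reduction}\label{sec:prelims}

\subsubsection*{Functions on the grid as a representation}

Let \(V(G)\) be the space of functions on \(G\), with inner product \(\sum_xf(x)\overline{g(x)}\prod_i\binom{a_i}{x_i}\). Let \(V(w)\) be the subspace supported on layer \(w\), and let \(\delta_x\) be the indicator of \(x\). Define
\[
(Uf)(x)=\sum_ix_if(x-e_i),\qquad (Df)(x)=\sum_i(a_i-x_i)f(x+e_i).
\]
These operators are adjoint, and \(UD-DU\) is multiplication by \(2|x|-N\). After complexification they identify \(V(G)\) with the unitary representation \(\bigotimes_iV_{a_i/2}\), in such a way that \(\delta_x\) is a nonzero multiple of
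\[
v_x=\bigotimes_i\ket{a_i/2,\;x_i-a_i/2}.
\]

Let \(\Prim_j=V(j)\cap\ker D\). These are the lowest weight vectors of spin \(N/2-j\). By the Clebsch--Gordan rule, \(\Prim_j\ne0\) exactly for \(j\in[0,p]\). Moreover, \(U^t\) is injective on \(\Prim_j\) for \(t\le N-2j\) and zero for larger \(t\), and
\begin{equation}\label{eq:lefschetz}
V(w)=\bigoplus_{j=0}^{b(w)}U^{w-j}\Prim_j
\end{equation}
is the decomposition of \(V(w)\) according to spin.

Put \(\mc H_j=\exp(U)\Prim_j\), and fix a basis of each \(\mc H_j\). For \(f\in\Prim_j\), the restriction of \(\exp(U)f\) to layer \(w\) is \(U^{w-j}f/(w-j)!\). So the functions in \(\mc H_j\) vanish on \(\ul{T_j}\). By~\eqref{eq:lefschetz}, the basis functions with \(j\le b(w)\) restrict to a basis of \(V(w)\).

\begin{lemma}\label{lem:filtration}
The polynomial functions of degree at most \(d\) on \(G\) are spanned by the functions \(g(|x|)h(x)\), where \(h\in\mc H_j\) and \(g\) is a univariate polynomial of degree at most \(d-j\).
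\end{lemma}

\begin{proof}
We have \((\exp(U)\delta_\alpha)(x)=\prod_i\binom{x_i}{\alpha_i}\). These functions, for \(\alpha\in G\) with \(|\alpha|\le d\), span the polynomial functions of degree at most \(d\). By~\eqref{eq:lefschetz}, the same space is spanned by the functions \(\exp(U)U^tf\) with \(f\in\Prim_j\) and \(j+t\le d\). Comparing the two sides on each layer gives
\[
\exp(U)U^tf=(|x|-j)(|x|-j-1)\cdots(|x|-j-t+1)\,\exp(U)f.\qedhere
\]
\end{proof}

\subsubsection*{Spin content and the closure criterion}

The \tsf{spin content} \(\Sigma(v)\) of a vector \(v\) is the set of spins \(J\) such that \(v\) has a nonzero projection on the isotypic component of type \(V_J\). By~\eqref{eq:lefschetz},
\begin{equation}\label{eq:content}
N/2-j\in\Sigma(v_x)\quad\Longleftrightarrow\quad h(x)\ne0\text{ for some }h\in\mc H_j.
\end{equation}

\begin{proposition}[Closure criterion]\label{prop:criterion}
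Let \(x\notin\ul E\). Then \(x\notin\zcl_{G,d}(\ul E)\) if and only if there is \(j\in[0,b(|x|)]\) with \(\varphi_E(j)\le d\) and \(N/2-j\in\Sigma(v_x)\).
\end{proposition}

\begin{proof}
Given such a \(j\), choose \(h\in\mc H_j\) with \(h(x)\ne0\). The function
\[
y\longmapsto h(y)\prod_{t\in E\cap[j,N-j]}(|y|-t)
\]
has degree at most \(\varphi_E(j)\), vanishes on \(\ul E\), and is nonzero at \(x\).

Conversely, let \(P\) have degree at most \(d\), vanish on \(\ul E\), and be nonzero at \(x\). By Lemma~\ref{lem:filtration}, write \(P(y)=\sum_hg_h(|y|)h(y)\) over the basis functions, with \(\deg g_h\le d-j\) for \(h\in\mc H_j\). Linear independence on each layer shows that \(g_h\) vanishes on \(E\cap[j,N-j]\). Some term is nonzero at \(x\). For that term, \(j\le b(|x|)\) and \(h(x)\ne0\). Also \(g_h\ne0\), so \(|E\cap[j,N-j]|\le d-j\).
\end{proof}

We will use two more facts about spin content.

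\begin{lemma}[The top two spins]\label{lem:top}
For every product vector \(v\), we have \(S\in\Sigma(v)\). Moreover, \(S-1\in\Sigma(v)\) if and only if the ratios \(m_i/s_i\) are not all equal.
\end{lemma}

\begin{proof}
Write \(v=v_x\) in the grid with \(a_i=2s_i\). The space \(\mc H_0\) consists of the constants, and \(\mc H_1=\{\sum_ic_ix_i:\sum_ic_ia_i=0\}\). The common zeros of \(\mc H_1\) are the multiples of \(a\). Now apply~\eqref{eq:content}.
\end{proof}

\begin{lemma}[Coupling]\label{lem:coupling}
Let \(u,u'\) be vectors of weights \(M,-M\) in two finite-dimensional unitary representations. Then \(u\otimes u'\) is null if and only if \(\Sigma(u)\cap\Sigma(u')=\varnothing\).
\end{lemma}

\begin{proof}
Decompose both representations into orthogonal irreducible summands. The component of \(u\) in a summand \(V_J\) is a multiple of \(\ket{J,M}\), and likewise for \(u'\). The product \(V_J\otimes V_{J'}\) contains an invariant vector only if \(J=J'\). In that case the invariant is unique up to scale, and it is not orthogonal to \(\ket{J,M}\otimes\ket{J,-M}\).
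\end{proof}

\section{Spin content of two weight vectors}\label{sec:pairs}

Let \(v=\ket{s_1,m_1}\otimes\ket{s_2,m_2}\) and \(M=m_1+m_2\). The Clebsch--Gordan rule confines \(\Sigma(v)\) to the \tsf{range}
\[
R(v)=\big[\max\{|s_1-s_2|,|M|\},\;s_1+s_2\big].
\]
We call \(J\in\Sigma(v)\) \tsf{isolated} if \(J-1,J+1\notin\Sigma(v)\).

\begin{lemma}\label{lem:pair}
\begin{enumerate}[{\normalfont(a)}]
\item Both endpoints of \(R(v)\) lie in \(\Sigma(v)\). Of any two consecutive elements of \(R(v)\), at least one lies in \(\Sigma(v)\).
\item If \(J\) is isolated, then
\[
(m_1-m_2)J(J+1)=M\big(s_1(s_1+1)-s_2(s_2+1)\big).
\]
Hence, if there are two isolated spins, then \(m_1=m_2\), and either \(m_1=0\) or \(s_1=s_2\).
\item If \(m_1=m_2=0\), then \(\Sigma(v)=\{J\in R(v):s_1+s_2-J\text{ is even}\}\).
\end{enumerate}
\end{lemma}

\begin{proof}
The weight-\(M\) subspace of \(V_{s_1}\otimes V_{s_2}\) has an orthonormal basis \((\xi_J)_{J\in R(v)}\), with \(\xi_J\) of spin \(J\). Let \(\mathbf L_1,\mathbf L_2\) be the triples of angular momentum operators on the two factors. Put \(\mathbf L=\mathbf L_1+\mathbf L_2\) and \(\mathbf K=\mathbf L_1-\mathbf L_2\). We examine the Hermitian matrix of \(K_z\) in this basis.

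The components of \(\mathbf K\) span a copy of the adjoint representation \(V_1\). Now \(V_1\otimes V_J\) contains \(V_{J'}\) only if \(|J-J'|\le1\), so the matrix is tridiagonal. For \(J>0\), it contains \(V_J\) exactly once, so the compression of \(\mathbf K\) to \(V_J\) equals \(\gamma_J\mathbf L\) for a scalar \(\gamma_J\). Taking the scalar product with \(\mathbf L\) gives
\[
\gamma_JJ(J+1)=\mathbf L\cdot\mathbf K=s_1(s_1+1)-s_2(s_2+1).
\]
The diagonal entry at \(J>0\) is therefore \(\alpha_J=M\gamma_J\). If \(0\in R(v)\), then \(M=0\), and \(\alpha_0=0\) because \(V_1\otimes V_0\) has no invariants.

The eigenvectors of \(K_z\) on this subspace are the product vectors of weight \(M\), and their eigenvalues are distinct. By Lemma~\ref{lem:top}, none of them is orthogonal to \(\xi_{s_1+s_2}\). So \(\xi_{s_1+s_2}\) is a cyclic vector, which forces every entry \(\beta_J\) next to the diagonal to be nonzero. Writing \(v=\sum_Jc_J\xi_J\), with \(c_J=0\) outside \(R(v)\), we obtain
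\[
\beta_Jc_{J+1}+\big(\alpha_J-(m_1-m_2)\big)c_J+\overline{\beta_{J-1}}\,c_{J-1}=0\qquad(J\in R(v)).
\]

If \(c_J\) vanished at an endpoint, or at two consecutive spins, this recurrence would give \(v=0\). That proves (a). At an isolated spin it gives \(\alpha_J=m_1-m_2\). This is the equation in (b); for \(J=0\), both sides of that equation vanish. The equation can hold for two values of \(J\) only if \(m_1=m_2\) and its right side is zero. In case (c), all the middle coefficients vanish. Starting from the top of the range, the \(c_J\) are then alternately nonzero and zero.
\end{proof}

\section{Spin content of general product vectors}\label{sec:general}

This section proves Theorem~\ref{thm:null}. Write \(v=v_1\otimes\cdots\otimes v_r\), where \(v_i=\ket{s_i,m_i}\), and assume~\eqref{eq:admissible}.

\subsection{The two families, and a first reduction}

Both families are null for every \(r\ge2\). Rotation by \(\pi\) about the \(y\)-axis fixes the invariants and multiplies \(\ket{s,0}\) by \((-1)^s\), which settles (N1).

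For (N2), Lemma~\ref{lem:coupling} shows that \(v\) is null exactly when \(s_l\notin\Sigma\big(\bigotimes_{i\ne l}v_i\big)\). The top spin of this product is \(S-s_l\). By Lemma~\ref{lem:top}, \(v\) is not null if \(2s_l=S\). If \(2s_l=S-1\), it is null exactly when the ratios \(m_i/s_i\), \(i\ne l\), agree.

It remains to prove the following statement for \(r\ge4\), where the factors have been reordered:
\begin{equation}\label{eq:goal}
\text{if }v\text{ is null, }s_1\le\cdots\le s_r,\text{ and }2s_r\le S-2,\text{ then (N1) holds.}
\end{equation}
In what follows, put \(T=s_1+s_2\) and \(M=m_1+m_2\).

\subsection{Four factors}

Let \(r=4\). Write \(\Sigma_{12},R_{12}\) for the spin content and range of \(v_1\otimes v_2\), and \(\Sigma_{34},R_{34}\) for those of \(v_3\otimes v_4\). By Lemma~\ref{lem:coupling}, the sets \(\Sigma_{12}\) and \(\Sigma_{34}\) are disjoint. We have \(|M|\le T\le s_3+s_4\) and \(s_4-s_3\le T-2\). So the common range is
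\[
R_{12}\cap R_{34}=[B,T],\qquad B=\max\{s_2-s_1,\;s_4-s_3,\;|M|\}.
\]

\paragraph*{The two sets alternate.} We have \(T\in\Sigma_{12}\). Suppose that \(J\in[B+1,T]\) lies in one of the two sets. Then it is missing from the other, so \(J-1\) lies in the other by Lemma~\ref{lem:pair}(a). Therefore, within \([B,T]\),
\[
T,T-2,\ldots\in\Sigma_{12},\qquad T-1,T-3,\ldots\in\Sigma_{34}.
\]

\paragraph*{The bottom of the common range.} The spin \(B\) is the lower endpoint of one of the two ranges, and hence lies in the corresponding spin content. It cannot be the lower endpoint of both ranges, so \(B>|M|\). Two cases remain.
\begin{enumerate}[(i)]
\item \(B=s_2-s_1\) is the lower endpoint of \(R_{12}\). Then \(T-B=2s_1\) is positive and even.
\item \(B=s_4-s_3\) is the lower endpoint of \(R_{34}\). Then \(T-B\) is odd and at least \(2\), hence at least \(3\).
\end{enumerate}
In both cases \(T-B\ge2\). Furthermore, every spin in \([B,T]\) is isolated in the set that contains it. Its neighbours in \([B,T]\) belong to the other set, the spin \(T\) is the top of \(R_{12}\), and \(B\) is the bottom of the relevant range.

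\paragraph*{Conclusion.} Both \(T\) and \(T-2\) are isolated in \(\Sigma_{12}\). By Lemma~\ref{lem:pair}(b), we have \(m_1=m_2\), and either \(m_1=0\) or \(s_1=s_2\).

Suppose that \(m_1\ne0\). Then \(s_2-s_1=0<B\), so case (ii) holds. Now \(T-1\) and \(T-3\) are isolated in \(\Sigma_{34}\). Since \(m_3+m_4=-M\ne0\), Lemma~\ref{lem:pair}(b) gives \(s_3=s_4\). This makes \(B=0\), contradicting \(B>|M|\).

Hence \(m_1=m_2=0\) and \(m_3+m_4=0\). The spin \(T-1>0\) is isolated in \(\Sigma_{34}\), so the equation in Lemma~\ref{lem:pair}(b) gives \(m_3=m_4=0\). Finally, \(T\in R_{34}\setminus\Sigma_{34}\), so \(s_3+s_4-T\) is odd by Lemma~\ref{lem:pair}(c). Thus \(S\) is odd. This proves~\eqref{eq:goal} for \(r=4\).

\subsection{More than four factors}

Let \(r\ge5\), and assume the theorem for products of \(4,\ldots,r-1\) factors. For \(J\in\Sigma(v_1\otimes v_2)\), put
\[
v^{(J)}=\ket{J,M}\otimes v_3\otimes\cdots\otimes v_r,
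\]
omitting the first factor if \(J=0\). Since \(v\) is null, two applications of Lemma~\ref{lem:coupling} show that \(v^{(J)}\) is null.

First take \(J=T\). The vector \(v^{(T)}\) has \(r-1\) factors, whose spins sum to \(S\). It satisfies~\eqref{eq:admissible}, because \(T\le s_3+s_4\). So it satisfies (N1) or (N2).

Suppose that it satisfies (N2). Since \(2s_r\le S-2\), the distinguished spin must be \(T\). Thus \(s_3+\cdots+s_r=T+1\), and the ratios \(m_i/s_i\), \(i\ge3\), have a common value \(\lambda\). From \(|\lambda|(T+1)=|M|\le T\) we get \(|\lambda|<1\), so \(s_i\ge1\) for all \(i\ge3\). As \(s_3+s_4\ge T\), this forces \(r=5\) and \(s_3=s_4=s_5=1\). Then \(\lambda=0\), \(M=0\), and \(S=5\). So \(v^{(T)}\) satisfies (N1) in every case:
\[
m_3=\cdots=m_r=0,\qquad m_1=-m_2,\qquad S\text{ is odd}.
\]

It remains to exclude \(m_1\ne0\). In that case \(m_1/s_1\ne m_2/s_2\), so \(T-1\in\Sigma(v_1\otimes v_2)\) by Lemma~\ref{lem:top}. Consider the null vector \(v^{(T-1)}\). All its weights are zero, its spins have the even sum \(S-1\), and it satisfies~\eqref{eq:admissible}. It does not satisfy (N1). It does not satisfy (N2) either, since its spins are integers and (N2) would make their sum odd. If it has at least four factors, this contradicts the induction hypothesis. Otherwise it has exactly three factors, and we contradict Lemmas~\ref{lem:pair}(c) and~\ref{lem:coupling}.

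Hence \(m_1=m_2=0\). This proves~\eqref{eq:goal}, and with it Theorem~\ref{thm:null}. \qed

\section{Finite-degree Z-closures}\label{sec:closure}

In view of Proposition~\ref{prop:criterion}, Theorem~\ref{thm:closure} follows from the next statement.

\begin{proposition}\label{prop:blocked}
Let \(x\in G\) and \(j\in[0,b(|x|)]\). Then \(N/2-j\notin\Sigma(v_x)\) if and only if \(j\) is blocked at \(x\).
\end{proposition}

\begin{proof}
For \(n=1\) we have \(j=0\), and Lemma~\ref{lem:top} applies. For \(n=2\), the vector \(\sum_tc_t\delta_{(t,j-t)}\) lies in \(\ker D\) exactly when
\[
(a_1-t)c_{t+1}+(a_2-j+t+1)c_t=0\qquad(0\le t<j).
\]
So \(\mc H_j\) is spanned by \(\rho_j\), and~\eqref{eq:content} applies.

Let \(n\ge3\). Put \(J=N/2-j\) and \(M=|x|-N/2\), so that \(|M|\le J\). By Lemma~\ref{lem:coupling}, we have \(J\notin\Sigma(v_x)\) exactly when
\[
v=v_x\otimes\ket{J,-M}
\]
is null, the last factor being omitted if \(J=0\). The spins of \(v\) sum to \(S=N-j\). Condition~\eqref{eq:admissible} holds, since \(2J\le N-j\) and \(a_i\le N-p\le N-j\).

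We now translate the two null families.
\begin{itemize}
\item Condition (N1) says that \(x=a/2\) and \(N-j\) is odd. All \(a_i\) are then even, so this is (B2).
\item Condition (N2) for the factor of spin \(J\) says that \(N-2j=N-j-1\) and that the ratios \(x_i/a_i\) agree. This is (B1).
\item Condition (N2) for a coordinate \(l\) says that \(a_l=N-j-1\), and that all the other factors have a common ratio, say \(2\theta-1\). For \(i\ne l\), this means \(x_i=\theta a_i\). The weights of \(v\) sum to zero, and the other spins sum to \(a_l/2+1\). So the condition on the last factor is equivalent to
\[
x_l-a_l/2=(1-2\theta)(a_l/2+1),
\]
and this equation holds automatically when \(J=0\). This is (B3).
\end{itemize}
If \(v\) has at least four factors, Theorem~\ref{thm:null} finishes the proof. Otherwise \(n=3\) and \(j=N/2\). Then \(v\) is null exactly when \(a_3/2\notin\Sigma(v_{(x_1,x_2)})\). By the case \(n=2\), this is (B4). Conditions (B1)--(B3) cause no conflict here, since the two families are null for three factors as well.
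\end{proof}

\begin{lemma}\label{lem:consecutive}
The index \(0\) is never blocked, and two consecutive indices are never blocked at the same point. If \(n\ge4\) and \(x\ne a/2\), then at most one index is blocked at \(x\).
\end{lemma}

\begin{proof}
The first assertion is Lemma~\ref{lem:top}. For \(n=2\), the second is Lemma~\ref{lem:pair}(a). So let \(n\ge3\).

At \(x=a/2\), all \(a_i\) are even and only odd indices are blocked. This is clear for (B1)--(B3), and for (B4) it follows from Lemma~\ref{lem:pair}(c).

Let \(x\ne a/2\). Suppose that \(x\) meets both (B1) and (B3), or meets (B3) for two different coordinates. Since \(n\ge3\), the values of \(\theta\) agree, and \(x=\theta a\). Then \(\theta a_l+1=(1-\theta)(a_l+2)\), which gives \(\theta=1/2\), a contradiction. So (B1)--(B3) block at most one index at \(x\).

The only remaining possibility is that \(n=3\), that \(N/2\) is blocked, and that \(N/2-1\) is blocked by (B1) or (B3). Here \(|x|=N/2\), so (B1) would give \(x=a/2\). In the case of (B3) we have \(a_l=N/2\). Then one spin of \(v_x\) is the sum of the other two, so \(v_x\) is not null, and \(N/2\) is not blocked.
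\end{proof}

\section{Solving the covering problems}\label{sec:covering}

\subsection{Exact polynomial covers}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
For \(x\notin\ul E\), let \(\nu(x)\) be the minimum of \(\varphi_E(j)\) over the indices \(j\in[0,b(|x|)]\) not blocked at \(x\). By Theorem~\ref{thm:closure}, this is the least degree of a polynomial that vanishes on \(\ul E\) but not at \(x\). A generic linear combination of such polynomials, one for each \(x\), is an exact cover. Hence
\[
\EPC_G(E)=\max_{x\notin\ul E}\nu(x).
\]
An exact cover is proper, so this maximum is at least \(\PPC_G(E)=\varphi_E(\tau)\).

Fix \(x\notin\ul E\). Since \(T_\tau\subseteq E\), we have \(\tau\le b(|x|)\), and \(\varphi_E(j)=|E|-j\) for all \(j\le\tau\). If \(\tau\) is not blocked at \(x\), then \(\nu(x)\le\varphi_E(\tau)\). If it is blocked, then Lemma~\ref{lem:consecutive} shows that \(\tau\ge1\) and that \(\tau-1\) is not blocked, so \(\nu(x)\le\varphi_E(\tau)+1\). In this case equality holds exactly when every unblocked \(j>\tau\) has \(\varphi_E(j)>\varphi_E(\tau)\). This proves the formula.

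Now let \(n\ge4\). One scan of \(E\) computes \(\tau\), all the values \(\varphi_E(j)\), and the least \(j_0\in[\tau+1,p]\) with \(\varphi_E(j_0)\le\varphi_E(\tau)\); put \(j_0=\infty\) if there is none. By Lemma~\ref{lem:consecutive}, a point \(x\ne a/2\) at which \(\tau\) is blocked meets the criterion exactly when \(|x|\notin E\) and \(b(|x|)<j_0\).

Such points come from (B1) or (B3). Condition (B3) requires \(a_l\ge N/2-1\), which holds for at most four coordinates \(l\). In each of these families, \(\theta\in[0,1]\) is a multiple of \(1/g\), where \(g\) is the greatest common divisor of the relevant \(a_i\). So there are \(O(N)\) candidates, and the weight of each is computed in constant time. The point \(a/2\) is tested by one more scan, over the even indices.
\end{proof}

For example, let \(G=[0,m]^n\) with \(n\ge4\), and let \(1\le i\le N/2\). Condition (B3) never occurs in this grid. So \(\EPC_G(T_i)=i+1\) if \(i=1\) and \(m\ge2\), or if \(i\) is odd and \(m\) is even. In all other cases \(\EPC_G(T_i)=i\).

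The theorem also extends the polynomial covering result with multiplicities of~\cite{GKNV} from the Boolean cube to every uniform grid. We use a standard expansion, as in~\cite{BS,SW}.

\begin{corollary}
Let \(k\ge1\) and \(E\subsetneq[0,N]\). The least degree of a polynomial that vanishes to order at least \(k\) on \(\ul E\), and to order exactly \(k-1\) at every other point of \(G\), is
\[
\EPC_G(E)+(k-1)\big(1+\min_ia_i\big).
\]
\end{corollary}

\begin{proof}
Put \(g_i=\prod_{t=0}^{a_i}(X_i-t)\). For the upper bound, multiply an exact cover by \(g_i^{k-1}\), where \(a_i\) is least.

For the lower bound, expand \(P=\sum_\alpha g^\alpha P_\alpha\) with \(\deg_{X_i}P_\alpha\le a_i\) for all \(i\). Distinct terms have distinct leading monomials in a graded order, so \(\deg P=\max_\alpha\deg(g^\alpha P_\alpha)\). The \(g_i\) are local coordinates at every point of \(G\), and a nonzero \(P_\alpha\) is nonzero somewhere on \(G\). Since \(P\) vanishes to order at least \(k-1\) on \(G\), we get \(P_\alpha=0\) for \(|\alpha|<k-1\). The common zero set in \(G\) of the \(P_\alpha\) with \(|\alpha|=k-1\) is then exactly \(\ul E\). A generic combination of them is an exact cover, so one of them has degree at least \(\EPC_G(E)\).
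\end{proof}

\subsection{Hyperplane covers}

A \tsf{block} of \tsf{cost} \(c\) is a set \(I\) of coordinates, together with \(c\) hyperplanes involving only these coordinates, with the following property. On the points missed by the hyperplanes, the \tsf{level} \(t=\sum_{i\in I}x_i-c\) takes exactly the values in \([0,u]\), where \(u=\sum_{i\in I}a_i-2c\ge0\). We call \(u\) the \tsf{capacity} of the block. A single coordinate is a block of cost zero and capacity \(a_i\).

\begin{lemma}[Fusion]\label{lem:fusion}
Blocks on disjoint sets of coordinates can be fused into one block in each of the following ways.
\begin{enumerate}[{\normalfont(a)}]
\item Any blocks, with no new hyperplane.
\item Two blocks of positive capacities, with one new hyperplane.
\item Any \(c\) blocks of the same capacity \(u\ge c-1\), with \(\binom c2\) new hyperplanes.
\end{enumerate}
\end{lemma}

\begin{proof}
The levels of disjoint blocks vary independently over the uncovered points, which gives (a).

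For (b), let the levels be \(t,t'\) and the capacities \(u,u'\), and add the hyperplane \(u't=ut'\). It covers all points with \(t+t'\in\{0,u+u'\}\). Every other value of the sum arises from at least two pairs \((t,t')\), of which at most one is covered.

For (c), add the hyperplanes \(t_i=t_l\) for \(i<l\). The sums of \(c\) distinct elements of \([0,u]\) fill the interval \(\big[\binom c2,cu-\binom c2\big]\).
\end{proof}

\begin{proposition}\label{prop:blocks}
For every integer \(i\) with \(0\le i\le(N-\kappa)/2\), there is a block of cost \(i\) on all \(n\) coordinates. If \(G=[0,2]^n\) and \(n\ge3\), there is such a block for every \(i\in[0,n]\).
\end{proposition}

\begin{proof}
Since \(N\ge2A^2\), we have \(n\ge2A\). Set aside \(2A\) coordinates. Divide the others into groups, each consisting of \(u+1\) coordinates of one capacity \(u\), so that at most \(u\) coordinates of each capacity \(u\) are left over. The groups have total capacity at least \(N-\kappa\ge2i\). Fusing a whole group by Lemma~\ref{lem:fusion}(c) costs \(\binom{u+1}2\), which is half its capacity.

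Fuse whole groups, one at a time, until the next would take the total cost above \(i\). Suppose that a positive deficit remains. Fuse \(c\) coordinates of the next group, where \(c\) is largest such that \(\binom c2\) is at most the deficit. The new deficit is less than \(c\le A\). Remove it by fusing disjoint pairs of the coordinates set aside, using part (b). Finally, join all the blocks by part (a).

In \([0,2]^n\), part (b) turns two blocks of capacity \(2\) into one block of capacity \(2\). Repeating this gives every cost up to \(n-1\). For cost \(n\), stop when three blocks remain, and fuse them by part (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyperplane}]
Both differences are nonnegative by definition. Take a block of cost \(i\) on all coordinates, and add the hyperplanes \(|x|=t\) for \(t\in E\cap[i,N-i]\). These \(\varphi_E(i)\) hyperplanes cover \(\ul{E\cup T_i}\), and they miss a point in every other layer. So they give a nontrivial cover if \(E\cup T_i\ne[0,N]\), and a proper cover if \(T_i\subseteq E\). Together with~\eqref{eq:known} and Proposition~\ref{prop:blocks}, this proves all the claimed equalities.

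In general, let \(i\) be the optimal index in the relevant formula of~\eqref{eq:known}. Replace it by \(i'=\min\{i,i_0\}\), where \(i_0=\max\{0,\lfloor(N-\kappa)/2\rfloor\}\). A block of cost \(i'\) exists, and \(T_{i'}\subseteq T_i\). Since \(\varphi_E(j-1)\le\varphi_E(j)+1\) for \(1\le j\le N/2\), we get
\[
\varphi_E(i')-\varphi_E(i)\le i-i'\le\lceil\kappa/2\rceil.\qedhere
\]
\end{proof}

\section{Further remarks}\label{sec:remarks}

\paragraph*{Why dimensions two and three are different.} For \(n=2\) and \(x\notin\ul{T_j}\) with \(j\le p\), Theorem~\ref{thm:closure} shows that \(x\in\zcl_{G,j}(\ul{T_j})\) exactly when \(\rho_j(x)=0\). Up to a nonzero factor, \(\rho_j(x)\) is an arbitrary Clebsch--Gordan coefficient. A list of these closures would therefore be a classification of the nontrivial zeros of \(3j\) symbols, and we do not provide one. For instance, in \([0,6]^2\) we have \(\rho_4(5,1)=-7200+7200=0\), although none of (B1)--(B3) applies. The same problem appears for \(n=3\), at the single index \(j=N/2\).

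\paragraph*{Why hyperplanes need an error term.} Let \(G=[0,m]^2\). Then \(\PC_G(T_m)=m\), whereas \(\HC_G(T_m)=2m-1\). The lines \(x_1-x_2=t\) with \(|t|<m\) give the upper bound.

For the lower bound, suppose that some lines miss a nonempty subset of \([0,u]\times[0,v]\) lying within one layer. We show by induction on \(u+v\) that there are at least \(u+v-1\) lines. This is clear if \(uv=0\). If one of the lines contains a side of the rectangle, delete both the line and the side. Otherwise each line contains at most two of the \(2(u+v)\) boundary points, and at most two boundary points are missed.

\paragraph*{Further directions.} The following problems are not settled here.
\begin{itemize}
\item The exact values of \(\HC_G(E)\) and \(\PHC_G(E)\) when the optimal index is within \(\kappa/2\) of \(N/2\).
\item Exact covers by hyperplanes, beyond the Boolean cube.
\item Covers vanishing to order \(k\) on \(\ul E\) and to order less than \(k-1\) elsewhere. For the punctured cube, see~\cite{SW}.
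\end{itemize}

\end{document}
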